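\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\FF{{\mathcal F}}
\def\EE{{\mathcal E}}
\def\O{{\mathcal O}}
\def\PGL{{\rm PGL}}
\def\SO{{\rm SO}}
\def\Stab{{\rm Stab}}
\def\Vol{{\rm Vol}}
\def\Disc{{\rm Disc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\title{An elementary sieve for binary quartic forms, and\\
the average size of the $2$-Selmer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bhargava and Shankar that the $2$-Selmer groups of elliptic curves over $\Q$, ordered by height, have average size $3$. The proof applies to every large family.

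The deepest step of the original argument is a uniformity estimate, which rests on the enumeration of quartic rings and on uniform bounds for cubic Thue equations. We prove the estimate that is needed using the pigeonhole principle and Minkowski's theorems. We also replace the averaging over fundamental domains by a count of the translates $f(x+jy,y)$ of a form $f$.
\end{abstract}

\section{Introduction}

\subsection{Selmer groups of elliptic curves on average}

Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$. Call the pair $(A,B)$ {\it minimal at $p$} unless $p^4\mid A$ and $p^6\mid B$. The integral pairs that are minimal at every prime and satisfy $4A^3+27B^2\neq0$ represent each elliptic curve over $\Q$ exactly once. We order these curves by the {\it height} $H(A,B)=\max\{4|A|^3,27B^2\}$.

The first unconditional bound for the average rank of elliptic curves over $\Q$ came from the following theorem on the $2$-Selmer group $S_2(E)$, proved in \cite{BS}.

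\begin{theorem}[Bhargava--Shankar]\label{main}
The mean of $\#S_2(E)$ over the elliptic curves $E/\Q$ of height less than $X$ tends to $3$ as $X\to\infty$.
\end{theorem}

A curve of rank $r$ has $2r\le 2^r\le\#S_2(E)$, so the limsup of the average rank is at most $3/2$.

Bhargava and Shankar also allow local conditions. For each prime $p$, let $\Sigma_p\subset\Z_p^2$ be a set of pairs that are minimal at $p$ and have $4A^3+27B^2\ne0$. Assume that $\Sigma_p$ has positive measure and that its boundary has measure zero.\footnote{Positivity is implicit in \cite{BS}, where the final formula divides by the local measures. The coordinates used there are $(I,J)=(-3A,-27B)$.} Let $\Sigma_\infty\subset\R^2$ be the set on which $4A^3+27B^2$ is positive, or negative, or nonzero. The family $F$ of curves $E_{A,B}$ with $(A,B)\in\Sigma_v$ for all places $v$ is {\it large} if, for all but finitely many $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid 4A^3+27B^2$.

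\begin{theorem}[Bhargava--Shankar]\label{large}
Theorem~$\ref{main}$ remains true when $E$ is restricted to any large family.
\end{theorem}

The family of all curves is large. A nonempty family cut out by finitely many congruences on $A$ and $B$ is a finite disjoint union of large families. Thus Theorem~\ref{large} contains Theorems 1.1, 1.3 and 3.1 of \cite{BS}. The aim of this article is to give it a simpler proof.

\subsection{Large square factors of discriminants}

Birch and Swinnerton-Dyer \cite{BSD} showed how to represent $2$-Selmer elements by integral binary quartic forms. Counting these forms gives an upper bound in Theorem~\ref{main}. For the matching lower bound, one must know that the discriminant $\Delta(f)$ of a form is rarely divisible by the square of a large prime. We use the following version of this fact, in which $\|f\|$ is the largest absolute value of a coefficient of $f$.

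\begin{theorem}\label{tail}
Fix $M\ge3$. As $T\to\infty$, the number of integral binary quartic forms $f$ with $\|f\|\le T$ such that $p^2\mid\Delta(f)$ for some prime $p>M$ is $O(T^5/M)+o(T^5)$, where the $O$-constant is absolute.
\end{theorem}

The difficulty is that $p$ can be as large as a constant times $T^3$, while counting by congruences works only up to about $T$.

Estimates of this kind are known, but the proofs of which we are aware all count orbits in a larger representation. In \cite[\S2.6]{BS}, quartic forms are embedded in the space of pairs of ternary quadratic forms, following Wood \cite{Wood}. The fibres of the resulting map on orbits are bounded by theorems of Delone and Evertse on Thue equations, and its image is bounded using Bhargava's enumeration of quartic rings \cite{Bq}. The same embedding is used in \cite{Bg}. Other spaces of pairs of quadratic forms are used by Shankar--Shankar--Wang \cite{SSW} and by Bhargava--Shankar--Wang \cite{BSW1}.

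Later treatments of Theorem~\ref{main} retain this machinery. Poonen's exposition \cite{Po} recasts the original proof in adelic terms. Shankar and Taniguchi \cite{ST} obtain a secondary term using quartic rings and Fourier analysis. The recent extension to global fields \cite{BSW2} again uses an embedding sieve.

\subsection{Method of proof}

We keep the overall plan of \cite{BS}: Selmer elements are counted as quartic forms with local weights, and the product of the local densities is a Tamagawa number. The simplification lies in the counting.

\begin{itemize}
\item Apart from a case of codimension $2$, the condition $p^2\mid\Delta(f)$ says that $p^2$ divides a critical value of $f(x,1)$. We write the critical point modulo $p$ as a fraction $r/s$ with $|r|,|s|\le\sqrt p$ and divide by $sx-ry$. This shows that each prime $p\le T^2$ accounts for $O(T^5/p^2+T^3)$ forms.

\item If $p>T^2$, then a root of $f$ generates a field of discriminant $O(T^2)$. Minkowski's theorems show that there are few such fields, and few forms for each field. This proves Theorem~\ref{tail}.

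\item A form at height about $\tau$ in the cusp, with no rational root, has about $\tau$ distinct integral translates in a box containing $O(T^5)$ lattice points. Hence there are $O(T^5/\tau)$ such orbits. Outside the cusp, the count is a Riemann sum over a fixed bounded region.
\end{itemize}

In particular, we need no second representation, no bound for Thue equations, no averaging over fundamental domains, and no form of Davenport's lemma. The separate estimates of \cite{BS} for reducible forms and for large stabilizers are replaced by the fact that almost all quartics have Galois group $S_4$. We do not recover the power-saving error term in the orbit count \cite[Theorem~1.6]{BS}, which the Selmer average does not require.

Several of the ideas come from earlier work. The codimension $2$ case is an instance of Ekedahl's sieve \cite{Ek,Bg}. Short vectors in congruence lattices were used in squarefree sieves by Greaves \cite{Gr}. The device of counting polynomials through their fields, by means of Schmidt's bound \cite{Sch}, appears in work of Lemke Oliver--Thorne \cite{LOT} and in Bhargava's proof of van der Waerden's conjecture \cite{Bw}. The translation argument is a discrete relative of Bhargava's averaging method \cite{Bq}. Section~3 follows \cite{BSD}, \cite{BS} and \cite{Po} in substance, but we include proofs so that no result of those papers is assumed.

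Section~2 contains the estimates for quartic forms, including Theorem~\ref{tail}. In Section~3 we relate these forms to Selmer groups and deduce Theorems~\ref{main} and~\ref{large}.

\section{Counting integral binary quartic forms}

Let $V$ be the space of forms $f=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$. The group $G=\PGL_2$ acts on the left by
$$(\gamma f)(x,y)=(\det\gamma)^{-2}f((x,y)\gamma).$$
We scale the two classical invariants as follows:
\begin{align*}
-48\,A(f)&=12ae-3bd+c^2,\\
-1728\,B(f)&=72ace+9bcd-27ad^2-27b^2e-2c^3.
\end{align*}
The discriminant is then $\Delta=-2^{12}(4A^3+27B^2)$. It is a cubic polynomial in $e$ with leading coefficient $256a^3$, and
\begin{equation}\label{a0}
\Delta|_{a=0}=b^2(c^2d^2-4bd^3-4c^3e+18bcde-27b^2e^2).
\end{equation}
Put $n(u)=\bigl(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\bigr)$ and $h(t)=\bigl(\begin{smallmatrix}1&0\\0&t\end{smallmatrix}\bigr)$, so that
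$$n(u)f=f(x+uy,y),\qquad h(t)(a,b,c,d,e)=(a/t^2,\,b/t,\,c,\,dt,\,et^2).$$

\subsection{Reduction theory and the cusp}

Gauss's reduction theory gives a semialgebraic fundamental domain $\FF$ for the left action of $G(\Z)$ on $G(\R)$. It is obtained by removing a set of measure zero from
\begin{equation}\label{gauss}
\{n(u)h(t)\kappa:\ |u|\le\tfrac12,\ \ t>0,\ \ u^2+t^2\ge1,\ \ \kappa\in\SO_2(\R)/\{\pm1\}\}.
\end{equation}
Let $\FF_{<\tau}$ and $\FF_{\ge\tau}$ be the parts of $\FF$ on which $t<\tau$ and $t\ge\tau$. The first is relatively compact.

\begin{lemma}\label{cusp}
Let $L\subset V(\R)$ be bounded, and let $T,\tau\ge1$. The integral forms in $T\cdot\FF_{\ge\tau}L$ with no rational linear factor lie in $O_L(T^5/\tau)$ orbits of $G(\Z)$.
\end{lemma}

\begin{proof}
By dyadic summation, it is enough to treat forms $f=T\cdot n(u)h(t)\kappa\ell$ with $\ell\in L$ and $\tau\le t<2\tau$. For each integer $j$ with $0\le j\le\tau$, we have
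$$n(j)f=T\cdot h(t)\,n\Bigl(\frac{u+j}{t}\Bigr)\kappa\ell,$$
and $(u+j)/t$ is bounded. So $n(j)f$ lies in a box, independent of $f$ and $j$, whose sides are constant multiples of
$$T/\tau^2,\quad T/\tau,\quad T,\quad T\tau,\quad T\tau^2.$$
The leading coefficient $a$ of $f$ is a nonzero integer. Hence, if any such $f$ exists, every side is $\gg1$ and the box contains $O(T^5)$ lattice points. The forms $n(j)f$ are distinct, since their second coefficients are $b+4aj$. Each orbit therefore uses at least $\tau$ of these points.
\end{proof}

\subsection{Generic forms}

Call $f\in V(\Z)$ {\it generic} if $f(x,1)$ has degree $4$ and Galois group $S_4$.

\begin{lemma}\label{generic}
All but $o(T^5)$ of the integral forms with $\|f\|\le T$ are generic. A generic form has trivial stabilizer in $G(\Q)$.
\end{lemma}

\begin{proof}
A form is generic if it is irreducible modulo one prime and is a linear form times an irreducible cubic modulo another. The proportions of forms over $\F_p$ of these two types tend to $1/4$ and $1/3$. By the Chinese remainder theorem, the forms that miss one of the types at every prime have density zero.

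An element of the stabilizer permutes the four roots and commutes with the Galois group. As $S_4$ has trivial centre, it fixes four points of $\P^1$, so it is the identity.
\end{proof}

\subsection{Uniformity estimates}

We say that $p$ is a {\it critical prime} of $f\in V(\Z)$ if there is an integer $\theta$ with
\begin{equation}\label{crit}
p^2\mid f(\theta,1)\qquad\mbox{and}\qquad p\mid f_x(\theta,1).
\end{equation}
By Taylor's formula, the truth of (\ref{crit}) for $\theta\in\Z_p$ depends only on $\theta$ modulo $p$. Let $D\in\Z[a,b,c,d]$ be the discriminant of $\Delta$ as a cubic in $e$.

\begin{lemma}\label{dichotomy}
If $p^2\mid\Delta(f)$ and $p\nmid 2aD$, then $p$ is a critical prime of $f$.
\end{lemma}

\begin{proof}
The roots $\theta_1,\theta_2,\theta_3\in\overline\Q_p$ of $f_x(x,1)$ are integral over $\Z_p$. With $c_i=f(\theta_i,1)$, we have
$$\Delta=256a^3c_1c_2c_3,\qquad D=(256a^3)^4\prod_{i<j}(c_i-c_j)^2;$$
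the second formula follows from the first because $c_i-e$ is independent of $e$. The differences $c_i-c_j$ are therefore units, so exactly one $c_i$, say $c_1$, is a nonunit. This uniqueness shows that $\theta_1$ is fixed by Galois. Thus $\theta_1\in\Z_p$, and $p^2\mid c_1$.
\end{proof}

The next proposition is the main point of the argument.

\begin{proposition}\label{medium}
Let $p\le T^2$ be prime. The number of integral forms with $\|f\|\le T$ that have no rational linear factor and have $p$ as a critical prime is $O(T^5/p^2+T^3)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $\theta$ satisfy (\ref{crit}). By the pigeonhole principle, there are coprime integers $r,s$ with $|r|,|s|\le\sqrt p$ and $r\equiv\theta s\pmod p$. Then $p\nmid s$, so (\ref{crit}) and Euler's identity give
\begin{equation}\label{rs}
p^2\mid f(r,s),\qquad p\mid f_x(r,s),\qquad p\mid f_y(r,s).
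\end{equation}
We count the forms satisfying (\ref{rs}) for some coprime pair with $|r|,|s|\le\sqrt p$. This condition is symmetric in $x$ and $y$. At the cost of a factor $2$, we may therefore assume that $|r|\le s$. Note that $1\le s\le\sqrt p\le T$.

Fix $(r,s)$. The value $f(r,s)$ is a nonzero multiple of $p^2$ of size at most $5Ts^4$, so there are $O(Ts^4/p^2)$ possibilities for it. Fix this value too, and let $f_1$ be one of our forms that attains it. By Gauss's lemma, every other such form is
$$f=f_1+(sx-ry)\,g,\qquad g=g_0x^3+g_1x^2y+g_2xy^2+g_3y^3\in\Z[x,y].$$
The coefficients $sg_i-rg_{i-1}$ of $f-f_1$ (where $g_{-1}=0$) have size at most $2T$. Since $|r|\le s$, it follows inductively that $|g_i|\le8T/s$. Differentiating with respect to $x$ at $(r,s)$ and using (\ref{rs}), we find that
\begin{equation}\label{gcong}
g(r,s)=g_0r^3+g_1r^2s+s^2(g_2r+g_3s)\equiv0\pmod p.
\end{equation}

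There are $O(T^2/s^2)$ choices for $(g_0,g_1)$. Given these, (\ref{gcong}) determines $m=g_2r+g_3s$ modulo $p$. As $|m|\le16T$, there are $O(1+T/p)$ choices for $m$. Given $m$, the integer $g_2$ is determined modulo $s$, which leaves $O(1+T/s^2)$ choices, and then $g_3$ is determined. Finally, there are $O(s)$ values of $r$ for each $s$. The total is
$$\ll\sum_{s\le\sqrt p}s\cdot\frac{Ts^4}{p^2}\cdot\frac{T^2}{s^2}\Bigl(1+\frac Tp\Bigr)\Bigl(1+\frac T{s^2}\Bigr)
=\frac{T^3}{p^2}\Bigl(1+\frac Tp\Bigr)\sum_{s\le\sqrt p}(s^3+Ts),$$
which is $O(T^3(1+T/p)^2)$.
\end{proof}

For larger primes we pass to the field $K_f=\Q(\alpha)$, where $\alpha$ is a root of $f(x,1)$.

\begin{lemma}\label{index}
If $p$ is a critical prime of a generic form $f$, then $|\Disc(K_f)|\le|\Delta(f)|/p^2$.
\end{lemma}

\begin{proof}
After an integral translation we may take $\theta=0$, so that $p\mid d$ and $p^2\mid e$. By Gauss's lemma, the coefficients of $f(x,1)/(x-\alpha)$ are algebraic integers. Hence so are
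$$1,\quad a\alpha,\quad a\alpha^2+b\alpha,\quad a\alpha^3+b\alpha^2+c\alpha.$$
These span a lattice of discriminant $a^6\,\Disc(1,\alpha,\alpha^2,\alpha^3)=\Delta(f)$. The same reasoning applies to the root $\alpha/p$ of the integral polynomial $f(px,1)/p^2$, and shows that $(a\alpha^3+b\alpha^2+c\alpha)/p$ is an algebraic integer. So the lattice has index at least $p$ in the ring of integers.
\end{proof}

\begin{proposition}\label{fields}
Fix $C>0$. The number of generic forms with $\|f\|\le T$ and $|\Disc(K_f)|\le CT^2$ is $o(T^5)$.
\end{proposition}

\begin{proof}
We first count the fields, as in \cite{Sch}. Let $K$ be a quartic field with no quadratic subfield and with $|\Disc(K)|\le Y$. Give $K\otimes\R$ the norm $(\sum_\sigma|\sigma x|^2)^{1/2}$. The projection of $\O_K$ to the hyperplane of trace zero is a lattice of rank $3$ and covolume $O(Y^{1/2})$. By Minkowski's theorem, it has a nonzero vector of length $O(Y^{1/6})$. Four times this vector is an algebraic integer generating $K$, with minimal polynomial $x^4+c_2x^2+c_3x+c_4$ where $c_i=O(Y^{i/6})$. Hence, summing over all such $K$,
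\begin{equation}\label{schmidt}
\sum_K1\ll Y^{3/2},\qquad\sum_K|\Disc(K)|^{-1/2}\ll Y,
\end{equation}
where the second bound follows from the first by dyadic summation.

Fix $\delta>0$. There are $O(\delta T^5)$ forms with $0<|a|<\delta T$. To count the others, fix $K\cong K_f$ and fix $a$ with $\delta T\le|a|\le T$. The form $f$ is then determined by $\beta=a\alpha\in\O_K$. Since the roots of $f(x,1)$ have size at most $1+T/|a|$, the length of $\beta$ is $O(T)$.

The ideal $\mathfrak a=(a,\beta)$ divides $(a)$. The number of possibilities for it is thus at most the fourth power of the number of divisors of $a$, which is $O_\epsilon(T^\epsilon)$. Moreover,
$$\prod_\sigma(ax-\sigma\beta)=a^3f(x,1),$$
so Gauss's lemma on contents shows that $a^3$ divides $N\mathfrak a$. Consequently the lattice $\mathfrak a$ has covolume $\gg_\delta T^3|\Disc(K)|^{1/2}$. Its nonzero elements have norm at least $|a|^3$ in absolute value, and hence length $\gg_\delta T^{3/4}$.

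A lattice of rank $4$ with successive minima $\lambda_1\le\dots\le\lambda_4$ has covolume $\asymp\prod\lambda_i$ and has $O(\prod(1+T/\lambda_i))$ points of length $O(T)$. For a given $\mathfrak a$, the number of $\beta$ is therefore
$$\ll\frac{T^4}{\lambda_1\lambda_2\lambda_3\lambda_4}+\Bigl(1+\frac T{\lambda_1}\Bigr)^3\ll_\delta T\,|\Disc(K)|^{-1/2}+T^{3/4}.$$
We sum over $\mathfrak a$, $a$ and $K$, using (\ref{schmidt}) with $Y=CT^2$. The result is
$$\ll_{C,\delta,\epsilon}T^{1+\epsilon}\bigl(T\cdot T^2+T^{3/4}\cdot T^3\bigr)\ll T^{19/4+\epsilon}.$$
Since $\delta$ was arbitrary, the proposition follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tail}:}
The form $x^4+xy^3+ey^4$ has discriminant $256e^3-27$. Thus the polynomial $aD$ is nonzero modulo every prime $p>3$. By this and Lemma~\ref{generic}, we may restrict to generic forms with $aD\ne0$, at a cost of $o(T^5)$. Let $p>M$ be a prime with $p^2\mid\Delta(f)$.

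Suppose first that $p\mid aD$. Unless $p$ divides both $a$ and $b$, the reduction of $\Delta$ modulo $p$ is a nonzero polynomial in $e$, by (\ref{a0}), and so $(a,b,c,d)$ confines $e$ to at most three classes modulo $p$. As $aD$ has $O(p^3)$ zeros in $\F_p^4$, the form $f$ lies in one of $O(p^3)$ classes modulo $p$; this includes the classes with $a\equiv b\equiv0$. The primes $p\le T$ therefore contribute $\sum_{p>M}O(T^5/p^2)=O(T^5/M)$. For the primes $p>T$, fix $(a,b,c,d)$. The nonzero integer $aD$ has size $T^{O(1)}$, so it has $O(1)$ prime factors $p>T$. None of them divides $a$, so each allows $O(1)$ values of $e$. These primes contribute $O(T^4)$ in all.

Suppose next that $p\nmid aD$. Then $p$ is a critical prime, by Lemma~\ref{dichotomy}. By Proposition~\ref{medium}, the primes $p\le T^2$ contribute
$$\ll\sum_{M<p\le T^2}\Bigl(\frac{T^5}{p^2}+T^3\Bigr)\ll\frac{T^5}M+\frac{T^5}{\log T}.$$
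If $p>T^2$, then $|\Disc(K_f)|\ll T^6/p^2<T^2$ by Lemma~\ref{index}. There are $o(T^5)$ such forms, by Proposition~\ref{fields}. $\Box$

\subsection{A weighted sieve}

We give $\R^n$ Lebesgue measure and $\Q_p^n$ the Haar measure in which $\Z_p^n$ has volume $1$. Call a function on $\R^n$ or $\Z_p^n$ a {\it weight} if it takes values in $[0,1]$, has compact support, and is continuous outside a set of measure zero. For weights $\phi_v$ and fixed $M$, we have
\begin{equation}\label{riemann}
\frac1{T_1\cdots T_n}\sum_{x\in\Z^n}\phi_\infty\Bigl(\frac{x_1}{T_1},\dots,\frac{x_n}{T_n}\Bigr)\prod_{p\le M}\phi_p(x)\ \longrightarrow\ \int\phi_\infty\cdot\prod_{p\le M}\int\phi_p
\end{equation}
as all $T_i\to\infty$. For indicator functions of boxes and residue classes, this is the Chinese remainder theorem. The general case follows because a weight is Riemann integrable, and so lies between step functions whose integrals are arbitrarily close.

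\begin{theorem}\label{sieve}
Let $\phi_\infty$ be a weight on $V(\R)$, and let $\phi_p$ be a weight on $V(\Z_p)$ for each $p$. Suppose that, for all large $p$, we have $\phi_p(f)=1$ whenever $p^2\nmid\Delta(f)$. Then
$$\lim_{T\to\infty}\frac1{T^5}\sum_{f\in V(\Z)}\phi_\infty(f/T)\prod_p\phi_p(f)=\int\phi_\infty\cdot\prod_p\int\phi_p.$$
\end{theorem}

\begin{proof}
For large $M$, Theorem~\ref{tail} shows that omitting the factors with $p>M$ changes the sum by $O(T^5/M)+o(T^5)$, with a constant depending only on $\phi_\infty$. Apply (\ref{riemann}) and let $M\to\infty$.
\end{proof}

\section{The average size of the $2$-Selmer group}

\subsection{Binary quartic forms and $2$-descent}

Let $k$ be a field of characteristic $0$, and let $E=E_{A,B}$ be an elliptic curve over $k$. A form $f\in V(k)$ with $\Delta(f)\ne0$ is {\it $k$-soluble} if the genus one curve $C_f:z^2=f(x,y)$ in $\P(1,1,2)$ has a $k$-point. A form over $\Q$ is {\it locally soluble} if it is soluble over every completion.

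To the origin $O$ and to each affine point $P=(\xi,\eta)$ of $E$, attach the forms
$$f_O=4(x^3y+Axy^3+By^4),\qquad f_P=x^4-6\xi x^2y^2+8\eta xy^3-(3\xi^2+4A)y^4.$$
These have invariants $(A,B)$. The following facts are classical; see \cite{BSD,CF}.

\begin{proposition}\label{param}
Consider the forms in $V(k)$ with invariants $(A,B)$.
\begin{itemize}
\item[{\rm (a)}] Those with a linear factor over $k$ make up the $G(k)$-orbit of $f_O$. Every $k$-soluble one is $G(k)$-equivalent to $f_P$ for some $P\in E(k)$.
\item[{\rm (b)}] The stabilizer of each in $G(k)$ is isomorphic to $E(k)[2]$.
\item[{\rm (c)}] The $k$-soluble orbits are in bijection with $E(k)/2E(k)$.
\item[{\rm (d)}] If $k=\Q$, the locally soluble orbits are in bijection with $S_2(E)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $f$ has a linear factor, move it so that $a=0$, and use $h(t)$ and $n(u)$ to make $b=4$ and $c=0$. The invariants then force $f=f_O$. If $f$ takes a nonzero square value, we can similarly make $a=1$ and $b=0$. Writing $c=-6\xi$ and $d=8\eta$, we find from the invariants that $e=-3\xi^2-4A$ and $\eta^2=\xi^3+A\xi+B$. This proves (a). It also shows that the forms with invariants $(A,B)$ make up a single orbit over $\bar k$.

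Identify $E$ with $C_{f_O}$ by $(\xi,\eta)\mapsto(\xi:1:2\eta)$. Each $\gamma\in G(\bar k)$ gives an isomorphism
$$C_{\gamma f}\to C_f,\qquad ((x,y),z)\mapsto((x,y)\gamma,\,z\det\gamma),$$
which respects the differential $(x\,dy-y\,dx)/z$. An element stabilizing $f_O$ thus acts on $E$ as a translation commuting with $-1$, that is, as a translation by a point of $E[2]$. Conversely, such a translation descends to $E/\{\pm1\}=\P^1$, so it has the shape $((x,y),z)\mapsto((x,y)\gamma,\mu z\det\gamma)$. It preserves the differential, so $\mu=1$ and $\gamma f_O=f_O$. Hence the stabilizer of $f_O$ is $E[2]$ as a Galois module. As this group is abelian, conjugation identifies it Galois-equivariantly with the stabilizer of any other $k$-form in the $\bar k$-orbit. This proves (b).

By Galois descent \cite[I.5.4]{Se}, the $G(k)$-orbits correspond to the kernel of
$$H^1(k,E[2])\to H^1(k,G).$$
A class in $H^1(k,E[2])$ twists the map $E\to\P^1$ into a map $C\to S$. Here $C$ is the torsor given by its image in $H^1(k,E)$, and $S$ is the conic given by its image in $H^1(k,G)$. The class comes from a form $f$ exactly when $S$ has a $k$-point, and in that case $C\cong C_f$.

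The classes for which $C$ has a $k$-point make up $E(k)/2E(k)$, and for these $S$ has a $k$-point. This proves (c). For $k=\Q$, the classes for which $C$ has points everywhere locally make up $S_2(E)$. For these $S$ has a rational point, by the Hasse principle for conics. This proves (d).
\end{proof}

One substitution produces integral representatives at all primes, including $2$ and $3$.

\begin{lemma}\label{integral}
Every $\Q_p$-soluble form with invariants $(A,B)\in\Z_p^2$ is $G(\Q_p)$-equivalent to a form in $V(\Z_p)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{param}(a), we need only consider the forms $f_P$. These are integral if $P=O$ or $\xi\in\Z_p$. Otherwise, put $u=\eta/\xi$ and $\rho=u^2-\xi=A/\xi+B/\xi^2$. Then $|\rho|_p\le|\xi|_p^{-1}$ and $|u|_p^2=|\xi|_p>1$. We compute that $n(u)f_P=(1,\,4u,\,6\rho,\,4u\rho,\,\rho^2+4B/\xi)$. Therefore
$$h(u)n(u)f_P=\bigl(u^{-2},\ 4,\ 6\rho,\ 4u^2\rho,\ u^2\rho^2+4Bu^2/\xi\bigr),$$
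and all five entries lie in $\Z_p$.
\end{proof}

\subsection{Weights attached to a large family}

Fix a large family $F$, defined by sets $\Sigma_v$. We construct local weights whose product has total mass $1$ on each rational orbit that we wish to count.

For $f\in V(\Q_p)$ with $\Delta(f)\ne0$, let $m_p(f)$ be the number of cosets $\gamma\in G(\Z_p)\backslash G(\Q_p)$ with $\gamma f\in V(\Z_p)$. This number is constant on $G(\Q_p)$-orbits. As in \cite[\S3.2]{BS}, put
$$w_p(f)=1/m_p(f)$$
if $f$ lies in $V(\Z_p)$, is $\Q_p$-soluble, and has invariants in $\Sigma_p$. Put $w_p(f)=0$ for all other $f\in V(\Q_p)$.

\begin{lemma}\label{local}
On $V(\Z_p)\setminus\{\Delta=0\}$, the function $m_p$ is finite, and both $m_p$ and $\Q_p$-solubility are locally constant. For all large $p$, we have $w_p(f)=1$ whenever $f\in V(\Z_p)$ and $p^2\nmid\Delta(f)$.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, each coset has a representative $h(p^j)\kappa$ with $j\ge0$ and $\kappa\in G(\Z_p)$, and there are finitely many cosets for each $j$. The form $h(p^j)\kappa f$ is integral exactly when the first two coefficients of $\kappa f$ are divisible by $p^{2j}$ and $p^j$ respectively. By (\ref{a0}), this forces $p^{2j}\mid\Delta(f)$. Hence $m_p$ is finite and locally constant, and equals $1$ if $p^2\nmid\Delta(f)$.

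Solubility is an open condition, since a simple root or a nonzero square value persists under perturbation. It is a closed condition because $\P^1(\Q_p)$ is compact.

Suppose that $f$ is congruent modulo an odd prime $p$ to a constant times the square of a quadratic form. Then $f_x$ and $f_y$ have a common quadratic factor modulo $p$, so their Sylvester matrix has corank at least $2$ modulo $p$. Its determinant is $\pm16\Delta(f)$, so $p^2\mid\Delta(f)$. Thus, if $p^2\nmid\Delta(f)$, Weil's bound $|\sum_{x\in\F_p}\chi(f(x,1))|\le3\sqrt p$ holds for the quadratic character $\chi$. For $p\ge17$, some value of $f$ is then a nonzero square modulo $p$, and hence a square in $\Q_p$. Finally, the invariants of $f$ lie in $\Sigma_p$ when $p$ is large, because $F$ is a large family.
\end{proof}

By Lemma~\ref{integral}, every $\Q_p$-soluble $f\in V(\Q_p)$ with invariants in $\Sigma_p$ satisfies
\begin{equation}\label{sump}
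\sum_{\gamma\in G(\Z_p)\backslash G(\Q_p)}w_p(\gamma f)=1.
\end{equation}

We turn to the real place. Put $\Omega=\{(A,B)\in\Sigma_\infty:H(A,B)<1\}$. If $x^3+Ax+B$ has one real root, Proposition~\ref{param}(c) shows that the only $\R$-soluble orbit is that of $f_O$. If it has three real roots $\xi_1<\xi_2<\xi_3$, there is exactly one more. It is represented by
$$f_{(\xi_1,0)}=x^4-6\xi_1x^2y^2+(\xi_2-\xi_3)^2y^4,$$
which has no real root because $\xi_1<0$. As $(A,B)$ runs over $\Omega$, these representatives form a bounded semialgebraic set $L$.

For a measurable set $\EE\subset\FF$, define
$$w_\EE(f)=\frac{\#\{g\in\EE:\ g^{-1}f\in L\}}{\#\Stab_{G(\R)}(f)}$$
if $\Delta(f)\neq0$, and $w_\EE(f)=0$ otherwise. This function vanishes outside $\EE L$. Since $\FF$ is a fundamental domain, every $\R$-soluble $f$ with invariants in $\Omega$ satisfies
\begin{equation}\label{suminf}
\sum_{\gamma\in G(\Z)}w_\FF(\gamma f)=1.
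\end{equation}

\begin{proposition}\label{unfold}
Let $V(\Z)'$ be the set of integral forms with nonzero discriminant and no rational linear factor. Then
\begin{equation}\label{exact}
\sum_{\substack{E\in F\\H(E)<T^6}}(\#S_2(E)-1)=\sum_{f\in V(\Z)'}\#\Stab_{G(\Q)}(f)\;w_\FF(f/T)\prod_pw_p(f).
\end{equation}
\end{proposition}

\begin{proof}
For $f\in V(\Q)$, put $W(f)=w_\FF(f/T)\prod_pw_p(f)$. This vanishes unless $f$ is integral, is locally soluble, and has the invariants of a curve in $F$ of height less than $T^6$.

Let $f\in V(\Q)$ be any locally soluble form with such invariants. The cosets $G(\Z)\backslash G(\Q)$ are the homothety classes of lattices in $\Q^2$. A lattice is determined by its $p$-adic completions, and these may be prescribed freely provided almost all are standard. Likewise, a rational scalar can have any prescribed valuations, almost all zero. So $G(\Z)\backslash G(\Q)$ is the restricted product of the sets $G(\Z_p)\backslash G(\Q_p)$. By (\ref{suminf}) and (\ref{sump}),
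$$\sum_{\gamma\in G(\Q)}W(\gamma f)=\sum_{\gamma\in G(\Z)\backslash G(\Q)}\ \prod_pw_p(\gamma f)=\prod_p\ \sum_{\gamma\in G(\Z_p)\backslash G(\Q_p)}w_p(\gamma f)=1.$$
Thus the right side of (\ref{exact}) counts, once each, the locally soluble rational orbits with these invariants and with no linear factor. Now apply parts (a) and (d) of Proposition~\ref{param}.
\end{proof}

\subsection{Computation of the local densities}

The Lie algebra of $G$ has a $\Z$-basis that acts on $V$ by
$$X_1=x\partial_y,\qquad X_2=y\partial_y-2,\qquad X_3=y\partial_x.$$
The invariant $3$-form dual to this basis defines a two-sided Haar measure $dg$ on each $G(\Q_v)$. Since $G$ is smooth over $\Z$, we have $\Vol(G(\Z_p))=\#G(\F_p)/p^3$. In the coordinates (\ref{gauss}), the real measure is $t^{-2}du\,dt\,d\vartheta$, where $\vartheta\in[0,\pi)$ is the angle of $\kappa$. Hence
\begin{equation}\label{vols}
\Vol(G(\Z_p))=1-p^{-2},\qquad\Vol(\FF)=\frac\pi3\cdot\pi=2\zeta(2).
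\end{equation}

\begin{proposition}\label{density}
Put $c_0=3\cdot2^{10}$. For every prime $p$ and every measurable $\EE\subset\FF$, we have
$$\int w_p=\Bigl|\frac{c_0}2\Bigr|_p(1-p^{-2})\,\Vol(\Sigma_p),\qquad\int w_\EE=\frac{c_0}2\,\Vol(\EE)\,\Vol(\Omega).$$
\end{proposition}

\begin{proof}
We claim that if $\Delta(f)\ne0$, then for all tangent vectors $v_1,v_2$ at $f$,
\begin{equation}\label{jac}
\det(X_1f,X_2f,X_3f,v_1,v_2)=-c_0\,(dA\wedge dB)(v_1,v_2).
\end{equation}
As $G$ has no nontrivial algebraic characters, it acts with determinant $1$ on $V$ and on its Lie algebra. We may therefore pass to an algebraic closure and assume that $f=f_O$. The vectors $X_if$ are annihilated by $dA$ and $dB$. Take $v_1=\partial f_O/\partial A$ and $v_2=\partial f_O/\partial B$. The five vectors are then $4$ times
$$x^4+3Ax^2y^2+4Bxy^3,\quad -x^3y+Axy^3+2By^4,\quad 3x^2y^2+Ay^4,\quad xy^3,\quad y^4.$$
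They form a triangular basis of determinant $-3\cdot4^5$, which proves the claim.

Let $k=\Q_v$, and let $\phi\ge0$ be a measurable function on $V(k)$. By (\ref{jac}), the map $(A,B)$ is a submersion where $\Delta\neq 0$, and the $G(k)$-orbits are open in its fibres. Integrating along the fibres and using Proposition~\ref{param}(b), we obtain
\begin{equation}\label{fubini}
\int_{V(k)}\phi=|c_0|_v\int_{k^2}\frac1{\#E_{A,B}(k)[2]}\sum_f\int_{G(k)}\phi(gf)\,dg\ dA\,dB,
\end{equation}
where $f$ runs over representatives of the orbits with invariants $(A,B)$.

Take $\phi=w_p$ or $\phi=w_\EE$. Only soluble orbits with invariants in $\Sigma_p$, respectively $\Omega$, contribute. For each of these, the integral over $G(k)$ is $\Vol(G(\Z_p))$ by (\ref{sump}), respectively $\Vol(\EE)$ by the definition of $w_\EE$. The number of soluble orbits is $\#(E(k)/2E(k))$, where $E=E_{A,B}$. Doubling on the compact group $E(k)$ locally multiplies Haar measure by $|2|_v$, and is $\#E(k)[2]$-to-one onto its image. Hence
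$$\frac{\#(E(k)/2E(k))}{\#E(k)[2]}=|2|_v^{-1},$$
and both formulas follow.
\end{proof}

Formula (\ref{fubini}) also shows that the forms whose invariants lie on the boundary of $\Sigma_p$ have measure zero. By Lemma~\ref{local}, each $w_p$ is therefore a weight in the sense of \S2.4. The function $w_{\FF_{<\tau}}$ is a weight as well: it has bounded support, and it takes finitely many values, each on a semialgebraic set.

\subsection{The number of curves in a large family}

\begin{proposition}\label{curves}
The constant $c_F=\Vol(\Omega)\prod_p\Vol(\Sigma_p)$ is positive, and $F$ contains $c_FT^5+o(T^5)$ curves of height less than $T^6$.
\end{proposition}

\begin{proof}
Suppose that $p>3$ and $p^2\mid4A^3+27B^2$. Either $p$ divides both $A$ and $B$, or $p\nmid A$ and $B$ lies in one of at most two classes modulo $p^2$ determined by $A$. Thus $\Vol(\Sigma_p)=1-O(p^{-2})$, and so $c_F>0$.

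The pairs being counted have $A\ll T^2$, $B\ll T^3$ and $4A^3+27B^2\neq0$, so any such $p$ is $O(T^3)$. We may discard the $O(T^3)$ pairs with $A=0$. The number of remaining pairs that admit such a prime $p>M$ is
$$\ll\sum_{M<p\ll T^2}\frac{T^2}p\cdot\frac{T^3}p+\sum_{M<p\ll T^3}T^2\Bigl(\frac{T^3}{p^2}+1\Bigr)\ll\frac{T^5}M+\frac{T^5}{\log T}.$$
Apply (\ref{riemann}), with $(T_1,T_2)=(T^2,T^3)$, to the indicator functions of $\Omega$ and of the sets $\Sigma_p$. Then let $M\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{large}}

Fix $\tau\ge1$, and write $w_\FF=w_{\FF_{<\tau}}+w_{\FF_{\ge\tau}}$ on the right side of (\ref{exact}).

The stabilizers have order at most $4$, and each $w_p$ is at most $1$. By (\ref{suminf}), each $G(\Z)$-orbit therefore contributes at most $4$. Lemma~\ref{cusp} now shows that the sum involving $w_{\FF_{\ge\tau}}$ is $O(T^5/\tau)$, with a constant independent of $\tau$.

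The sum involving $w_{\FF_{<\tau}}$ is supported on forms with $\|f\|\ll_\tau T$. By Lemma~\ref{generic}, we change it by $o(T^5)$ if we omit the factor $\#\Stab_{G(\Q)}(f)$ and sum over all of $V(\Z)$. Theorem~\ref{sieve} applies to the resulting sum, by Lemma~\ref{local}. By Proposition~\ref{density} and the product formula for $c_0/2$, the limit in that theorem is
$$\int w_{\FF_{<\tau}}\cdot\prod_p\int w_p=\frac{\Vol(\FF_{<\tau})}{\zeta(2)}\,c_F.$$
We have shown that, as $T\to\infty$,
$$\frac1{T^5}\sum_{\substack{E\in F\\H(E)<T^6}}(\#S_2(E)-1)=\frac{\Vol(\FF_{<\tau})}{\zeta(2)}\,c_F+O(1/\tau)+o(1).$$
Since $\tau$ is arbitrary, (\ref{vols}) shows that the left side tends to $2c_F$. By Proposition~\ref{curves}, the average of $\#S_2(E)-1$ over $F$ is $2$. This proves Theorem~\ref{large}, and with it Theorem~\ref{main}. $\Box$

\begin{thebibliography}{99}

\bibitem{Bq} M.~Bhargava, The density of discriminants of quartic rings and fields, {\it Ann. of Math.} {\bf 162} (2005), 1031--1063.

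\bibitem{Bg} M.~Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.

\bibitem{Bw} M.~Bhargava, Galois groups of random integer polynomials and van der Waerden's Conjecture, arXiv:2111.06507.

\bibitem{BS} M.~Bhargava and A.~Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, {\it Ann. of Math.} {\bf 181} (2015), 191--242; arXiv:1006.1002.

\bibitem{BSW1} M.~Bhargava, A.~Shankar, and X.~Wang, Squarefree values of polynomial discriminants II, arXiv:2207.05592.

\bibitem{BSW2} M.~Bhargava, A.~Shankar, and X.~Wang, Geometry-of-numbers methods over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{BSD} B.~J.~Birch and H.~P.~F.~Swinnerton-Dyer, Notes on elliptic curves I, {\it J. Reine Angew. Math.} {\bf 212} (1963), 7--25.

\bibitem{CF} J.~E.~Cremona and T.~A.~Fisher, On the equivalence of binary quartics, {\it J. Symbolic Comput.} {\bf 44} (2009), 673--682.

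\bibitem{Ek} T.~Ekedahl, An infinite version of the Chinese remainder theorem, {\it Comment. Math. Univ. St. Paul.} {\bf 40} (1991), 53--59.

\bibitem{Gr} G.~Greaves, Power-free values of binary forms, {\it Quart. J. Math. Oxford} {\bf 43} (1992), 45--65.

\bibitem{LOT} R.~J.~Lemke Oliver and F.~Thorne, Upper bounds on polynomials with small Galois group, arXiv:1910.02122.

\bibitem{Po} B.~Poonen, Average rank of elliptic curves, S\'eminaire Bourbaki, Exp.~1049; arXiv:1203.0809.

\bibitem{Sch} W.~M.~Schmidt, Number fields of given degree and bounded discriminant, {\it Ast\'erisque} {\bf 228} (1995), 189--195.

\bibitem{Se} J.-P.~Serre, {\it Galois Cohomology}, Springer, 1997.

\bibitem{SSW} A.~N.~Shankar, A.~Shankar, and X.~Wang, Families of elliptic curves ordered by conductor, arXiv:1904.13063.

\bibitem{ST} A.~Shankar and T.~Taniguchi, Secondary terms in the first moment of $|{\rm Sel}_2(E)|$, arXiv:2412.00995.

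\bibitem{Wood} M.~M.~Wood, Quartic rings associated to binary quartic forms, {\it Int. Math. Res. Not.} (2012), 1300--1320.

\end{thebibliography}

\end{document}
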